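\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\def\dd{\mathrm d}
\def\mO{\mathcal O}
\def\tO{\widetilde{\mathcal O}}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\indic#1{\mathbf 1_{\{#1\}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{A short proof of the expansion\\ ahead of the Fisher-KPP front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At position $ct$ with $c>2$, a Fisher-KPP front is exponentially small, with
a prefactor $\Phi(c)$ whose expansion near $c=2$ was obtained by Brunet. We
give a short proof of this expansion by taking the odd part of the ``magical
relation'' before expanding anything. To the required accuracy, $\Phi$ is then
given by the Laplace transform of one function of time, and the result follows
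from four elementary integrals. The $(\log t)/t$ term in the position of the
front, on which the original proof relies, is not needed. We also show that the
little we use about the front can be derived directly from Bramson's theorem.
This removes two of the three hypotheses of the general result.
\end{abstract}

\section{Introduction}

We consider the Fisher-KPP equation \cite{Fisher,KPP}
\begin{equation}\label{FKPP}
\partial_th=\partial_x^2h+h-F(h),
\end{equation}
with a non-linearity $F\in C^1[0,1]$ satisfying Bramson's conditions: for some
$p>0$,
\[
F(0)=0,\quad F(1)=1,\quad F'\ge0,\quad F(h)<h\text{ on }(0,1),\quad
F'(h)=\mO(h^p)\text{ as }h\searrow0.
\]
In the whole paper, the initial condition $h_0$ takes values in $[0,1]$, tends
to $1$ at $-\infty$, and satisfies
\begin{equation}\label{moment}
\int\dd x\,h_0(x)e^{rx}<\infty\qquad\text{for some }r>1.
\end{equation}
Then $0<h<1$ for $t>0$, and Bramson's theorem \cite{Bramson} provides a constant
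$a$ such that
\begin{equation}\label{Bramson}
h\big(2t-\tfrac32\log t+z,t\big)\xrightarrow[t\to\infty]{}\omega(z-a)
\qquad\text{uniformly in }z.
\end{equation}
The critical wave $\omega$ solves $\omega''+2\omega'+\omega=F(\omega)$, with
$\omega'<0$, $\omega(-\infty)=1$, $\omega(0)=\frac12$ and $\omega(+\infty)=0$.
Its tail defines two numbers $\alpha>0$ and $\beta$: for $q\in(0,p)$,
\begin{equation}\label{tail}
\omega(z-a)=(\alpha z+\beta)e^{-z}+\mO\big(e^{-(1+q)z}\big)
\qquad\text{as }z\to\infty.
\end{equation}

Let $\mu_t$ be the largest point where $h(\cdot,t)=\frac12$. Its expansion is
expected to be
\begin{equation}\label{position}
\mu_t=2t-\frac32\log t+a-\frac{3\sqrt\pi}{\sqrt t}
+\frac98(5-6\log2)\frac{\log t}t+\mO\Big(\frac1t\Big).
\end{equation}
The $1/\sqrt t$ term was predicted by Ebert and van Saarloos \cite{EvS}, and the
next one by Berestycki, Brunet and Derrida \cite{BBD1,BBD2}. For $F(h)=h^2$ and
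compact perturbations of the step function, they were established respectively
by Nolen, Roquejoffre and Ryzhik \cite{NRR} and by Graham \cite{Graham}.

The region ahead of the front is described by
\begin{equation}\label{Phi}
\Phi(c):=\lim_{t\to\infty}\sqrt{4\pi t}\,e^{(\frac{c^2}4-1)t}\,h(ct,t),
\qquad c>2.
\end{equation}
This quantity arises in the large deviations of branching Brownian motion
\cite{CR,DMS,BBCM}. Derrida, Meerson and Sasorov \cite{DMS} argued that
$\Phi(2+\epsilon)\sim2\sqrt\pi\alpha\epsilon$, and Brunet proved the following
much more precise result, where $\gamma_E$ is Euler's constant.

\begin{thm}[Brunet \cite{Brunet}]\label{thm1}
As $\epsilon\searrow0$,
\begin{multline}\label{main}
\Phi(2+\epsilon)=\sqrt\pi\Big(\alpha-\frac\beta2\epsilon\Big)
\Big[2\epsilon+3\epsilon^2\log\epsilon-3\Big(1-\frac{\gamma_E}2\Big)\epsilon^2
+\frac94\epsilon^3\log^2\epsilon\\
+\frac34(3\gamma_E-6\log2-1)\epsilon^3\log\epsilon\Big]+\mO(\epsilon^3)
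\end{multline}
in each of the following two cases:
\begin{itemize}
\item[(A)] $F(h)=h^2$, and $h_0=\indic{x<0}$ outside a compact set;
\item[(B)] $F$ and $h_0$ are as above, \eqref{position} holds and, uniformly for
$\eta$ in a real neighbourhood of $0$,
\begin{equation}\label{technical}
\int\dd z\,\Big(F[h(\mu_t+z,t)]-F[\omega(z)]\Big)e^{(1+\eta)z}
=\mO\Big(\frac1t\Big).
\end{equation}
\end{itemize}
\end{thm}

Our purpose is to give a short proof of this theorem. We work with
\[
u(x,t):=h(x+2t,t),\qquad v:=e^xu,\qquad S:=e^xF(u),
\]
which turn \eqref{FKPP} into a heat equation with a sink,
\begin{equation}\label{heat}
\partial_tv=\partial_x^2v-S.
\end{equation}
Only two moments of the sink matter:
\[
m(t):=\int\dd x\,S(x,t),\qquad j(t):=-\int\dd x\,x\,S(x,t).
\]

\begin{prop}\label{prop1}
As $t\to\infty$, one has $m(t)\sim\alpha t^{-3/2}$ and, for some $\delta>0$,
\begin{equation}\label{jexp}
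j(t)=\frac{\frac32\alpha\log t+\beta}{t^{3/2}}
-3\sqrt\pi\,\frac{\frac32\alpha\log t+\beta-\alpha}{t^2}+\mO(t^{-2-\delta}).
\end{equation}
\end{prop}

\begin{prop}[Odd part of the magical relation]\label{prop2}
If $m(t)\sim\alpha t^{-3/2}$, then, as $\epsilon\searrow0$,
\begin{equation}\label{odd}
\Phi(2+2\epsilon)=4\sqrt\pi\alpha\epsilon
-2\epsilon\int_0^\infty\dd t\,j(t)\big(1-e^{-\epsilon^2t}\big)+\mO(\epsilon^3).
\end{equation}
\end{prop}

The magical relation is an exact identity depending on a parameter $\epsilon$.
It comes from \cite{BD,BBD1,BBD2} for $\epsilon<0$ (see \cite{BPT} for a
rigorous version in a free boundary problem) and from \cite{Brunet} for
$\epsilon>0$. The idea of comparing the two signs is also Brunet's. He expands
the relation to third order for each sign and then eliminates an unknown
polynomial. This requires a singularity analysis of integrals of
$t^{-3(1+\epsilon)/2}$, all of \eqref{position} and, in case~(A), estimates
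extracted from the proofs of \cite{Graham}.

We subtract the relations at $\epsilon$ and $-\epsilon$ first. This replaces
$e^{\epsilon x}$ by $\sinh\epsilon x$, which equals $\epsilon x$ up to an error
that is already of order $\epsilon^3$. No singularity analysis is left to do,
and the factor $\epsilon$ in front of the integral in \eqref{odd} means that one
order less is needed on the front.

The remaining input is weak enough to be proved directly, which gives more.

\begin{thm}\label{thm2}
The expansion \eqref{main} holds for all $F$ and $h_0$ as above, without
assuming \eqref{position} or \eqref{technical}.
\end{thm}

Section~\ref{sec:Phi} derives the existence of $\Phi$ near $2$ and the magical
relation from one computation. Section~\ref{sec:magic} proves
Proposition~\ref{prop2}, and Section~\ref{sec:exp} deduces \eqref{main} from the
two propositions. In Section~\ref{sec:AB} we check Proposition~\ref{prop1} in
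cases (A) and (B), quoting \cite{NRR} for~(A). The proof of Theorem~\ref{thm1} is
complete at that point. Section~\ref{sec:gen}, which is optional for
Theorem~\ref{thm1}, proves Proposition~\ref{prop1} in general from
\eqref{Bramson} and \eqref{tail}. It gives Theorem~\ref{thm2} and makes the
appeal to \cite{NRR} unnecessary. No result of \cite{Brunet} or \cite{Graham} is
used.

\section{The function \texorpdfstring{$\Phi(c)$}{Phi(c)}}\label{sec:Phi}

Fix $0<\kappa<\min(1,p,r-1)$. Let $v_0=e^xh_0$, and let
$G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ be the heat kernel. We gather the initial
condition and the sink in one signed measure $\nu$:
\[
\int\dd\nu\,f(y,s):=\int\dd y\,v_0(y)f(y,0)
-\int_0^\infty\dd s\int\dd y\,S(y,s)f(y,s).
\]
Duhamel's formula for \eqref{heat} then reads
\begin{equation}\label{Duhamel}
v(x,t)=\int_{s<t}\dd\nu\,G_{t-s}(x-y).
\end{equation}
In particular $0\le S\le v\le\min(e^x,G_t*v_0)$. We claim that
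\begin{equation}\label{bound}
\int\dd x\,v_0(x)e^{\kappa|x|}<\infty,\qquad
\sup_{t>0}\int\dd x\,S(x,t)e^{\kappa|x|}<\infty.
\end{equation}
The first bound follows from \eqref{moment} and $v_0\le e^x$. It implies the
second for $t\le1$, since $S\le G_t*v_0$. For $t\ge1$ the function $v$ is
bounded, so $F(u)\le Cu^{1+p}$ gives $S\le\min(e^x,Ce^{-px})$.

\begin{lem}[Magical relation]\label{lem:magic}
For $0<\epsilon\le\kappa$, the limit $\Phi(2+2\epsilon)$ exists, and
\begin{equation}\label{magic}
\int\dd\nu\,e^{\epsilon y-\epsilon^2s}=\Phi(2+2\epsilon),\qquad
\int\dd\nu\,e^{-\epsilon y-\epsilon^2s}=0.
\end{equation}
\end{lem}

\begin{proof}
Let $0<|\epsilon|\le\kappa$. Dividing \eqref{Duhamel} at $x=2\epsilon t$ by
$G_t(2\epsilon t)$ gives
\[
\sqrt{4\pi t}\,e^{(2\epsilon+\epsilon^2)t}\,h\big((2+2\epsilon)t,t\big)
=\int_{s<t}\dd\nu\,e^{\epsilon y-\epsilon^2s}
\left[\sqrt{\frac t{t-s}}\,e^{-\frac{(y-2\epsilon s)^2}{4(t-s)}}\right].
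\]
By \eqref{bound}, the times $s>t/2$ contribute $\mO(te^{-\epsilon^2t/2})$. For
$s\le t/2$, the bracket is at most $\sqrt2$ and tends to $1$ pointwise. By
dominated convergence, the right-hand side tends to
$\int\dd\nu\,e^{\epsilon y-\epsilon^2s}$. For $\epsilon>0$, the left-hand side is
the expression in \eqref{Phi}. For $\epsilon<0$, it tends to $0$ because $h\le1$
and $2\epsilon+\epsilon^2<0$.
\end{proof}

\section{Odd part of the magical relation}\label{sec:magic}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Subtract and add the two identities \eqref{magic}:
\begin{equation}\label{sinhcosh}
\Phi(2+2\epsilon)=2\int\dd\nu\,\sinh(\epsilon y)e^{-\epsilon^2s}
=2\int\dd\nu\,\cosh(\epsilon y)e^{-\epsilon^2s}.
\end{equation}
The power series show that, for $0<\epsilon\le\eta$,
\begin{equation}\label{series}
|\sinh\epsilon y-\epsilon y|\le(\epsilon/\eta)^3e^{\eta|y|},\qquad
|\cosh\epsilon y-1|\le(\epsilon/\eta)^2e^{\eta|y|}.
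\end{equation}
By H\"older's inequality and \eqref{bound},
$\int\dd y\,S(y,s)e^{\kappa|y|/4}\le Cm(s)^{3/4}=\mO(s^{-9/8})$. Hence
\[
\int\dd|\nu|\,e^{\kappa|y|/4}<\infty,
\]
and we may use \eqref{series} with $\eta=\kappa/4$ in \eqref{sinhcosh}. With
$M:=\int\dd\nu\,y$, this gives
\begin{align*}
\Phi(2+2\epsilon)&=2\epsilon M
-2\epsilon\int_0^\infty\dd t\,j(t)\big(1-e^{-\epsilon^2t}\big)+\mO(\epsilon^3),\\
\Phi(2+2\epsilon)&=2\int\dd\nu
+2\int_0^\infty\dd t\,m(t)\big(1-e^{-\epsilon^2t}\big)+\mO(\epsilon^2).
\end{align*}
It remains to find $M$. As $j$ is integrable, the first line is
$2M\epsilon+o(\epsilon)$. As $m$ is bounded and $m(t)\sim\alpha t^{-3/2}$, the
change of variable $t=s/\epsilon^2$ shows that the second line is
$2\int\dd\nu+4\sqrt\pi\alpha\epsilon+o(\epsilon)$. Therefore
\begin{equation}\label{M}
M=2\sqrt\pi\alpha,
\end{equation}
and the first line is \eqref{odd}.
\end{proof}

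\section{Expansions in \texorpdfstring{$\epsilon$}{epsilon}}\label{sec:exp}

We now deduce \eqref{main} from Propositions \ref{prop1} and \ref{prop2}. Write
$\mathcal L[f]=\int_0^\infty\dd t\,f(t)(1-e^{-\epsilon^2t})$. We need
\begin{align*}
\mathcal L\big[t^{-3/2}\big]&=2\sqrt\pi\,\epsilon,\\
\mathcal L\big[t^{-3/2}\log t\big]
&=2\sqrt\pi\,\epsilon\,\big(2-\gamma_E-2\log(2\epsilon)\big),\\
\mathcal L\big[\indic{t>1}t^{-2}\big]&=-2\epsilon^2\log\epsilon+\mO(\epsilon^2),\\
\mathcal L\big[\indic{t>1}t^{-2}\log t\big]
&=2\epsilon^2\log^2\epsilon-2(1-\gamma_E)\epsilon^2\log\epsilon+\mO(\epsilon^2).
\end{align*}
The first two come from $\mathcal L[t^{-1-b}]=\epsilon^{2b}\Gamma(1-b)/b$ and its
derivative at $b=\frac12$, using
$\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma_E-2\log2$. The last two are equal to
$\epsilon^2J(\epsilon^2)$ and
$\epsilon^2\int_{\epsilon^2}^\infty\dd\lambda\,J(\lambda)/\lambda$, where
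\[
J(\lambda):=\int_\lambda^\infty\dd s\,\frac{1-e^{-s}}{s^2}
=\frac{1-e^{-\lambda}}\lambda+\int_\lambda^\infty\dd s\,\frac{e^{-s}}s
=1-\gamma_E-\log\lambda+\mO(\lambda)\qquad\text{as }\lambda\searrow0.
\]

Subtract from $j$ the two explicit terms of \eqref{jexp}, the second one only for
$t>1$. Since $j$ is bounded, the remainder $f$ satisfies
$\int_0^\infty\dd t\,t|f(t)|<\infty$, so that $\mathcal L[f]=\mO(\epsilon^2)$.
Thus \eqref{odd} becomes
\begin{multline*}
\frac{\Phi(2+2\epsilon)}{\sqrt\pi}=4\alpha\epsilon
-4\epsilon^2\Big[\beta+\tfrac32\alpha\big(2-\gamma_E-2\log(2\epsilon)\big)\Big]\\
+6\epsilon^3\Big[3\alpha\log^2\epsilon
+\big((3\gamma_E-1)\alpha-2\beta\big)\log\epsilon\Big]+\mO(\epsilon^3).
\end{multline*}
Replacing $\epsilon$ by $\epsilon/2$, we get
\begin{multline*}
\frac{\Phi(2+\epsilon)}{\sqrt\pi}=2\alpha\epsilon+3\alpha\epsilon^2\log\epsilon
-\Big[3\Big(1-\frac{\gamma_E}2\Big)\alpha+\beta\Big]\epsilon^2
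+\frac94\alpha\epsilon^3\log^2\epsilon\\
+\Big[\frac34(3\gamma_E-6\log2-1)\alpha-\frac32\beta\Big]\epsilon^3\log\epsilon
+\mO(\epsilon^3),
\end{multline*}
which is \eqref{main} multiplied out.

\section{Proof of Proposition~\ref{prop1} in cases (A) and (B)}\label{sec:AB}

The travelling waves give stationary solutions of \eqref{heat}:
\[
W(x):=e^x\omega(x-a),\qquad W_\rho(x):=e^\rho W(x-\rho),\qquad
W_\rho''=e^xF(e^{-x}W_\rho).
\]
By \eqref{tail}, $\int\dd x\,W''e^{\kappa|x|}<\infty$. As $W$ is convex and
vanishes at $-\infty$, we have $W(x)=\int_{-\infty}^x\dd y\,(x-y)W''(y)$.
Comparing with $W(x)=\alpha x+\beta+o(1)$ at $+\infty$ gives the two moments of
$W''$, and then by translation
\begin{equation}\label{wavemoments}
\int\dd x\,W_\rho''=\alpha e^\rho,\qquad
-\int\dd x\,x\,W_\rho''=(\beta-\alpha\rho)e^\rho.
\end{equation}
It is enough to find a function $\rho_t$ and a $\delta>0$ such that
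\begin{gather}
\rho_t=-\tfrac32\log t-3\sqrt\pi\,t^{-1/2}+\mO(t^{-\frac12-\delta}),\label{rho}\\
\Delta(t):=\big|m(t)-\alpha e^{\rho_t}\big|
+\big|j(t)-(\beta-\alpha\rho_t)e^{\rho_t}\big|=\mO(t^{-2-\delta}).\label{Delta}
\end{gather}
Indeed, inserting \eqref{rho} in \eqref{Delta} gives Proposition~\ref{prop1},
with a smaller $\delta$.

\paragraph{Case (B).}
Take $\rho_t=\mu_t-2t-a$, so that \eqref{rho} follows from \eqref{position}. Let
$D_t(z)=e^z\big(F[h(\mu_t+z,t)]-F[\omega(z)]\big)$. Then
\[
S(x,t)-W_{\rho_t}''(x)=e^{a+\rho_t}D_t(x-a-\rho_t).
\]
By \eqref{technical}, $\int\dd z\,D_te^{\eta z}=\mO(1/t)$ uniformly for
$|\eta|\le\eta_0$, with some $\eta_0\in(0,\kappa]$. Since
$|D_t|\le D_t+2e^zF(\omega)$, the integral $\int\dd z\,|D_t|e^{\eta_0|z|}$ stays
bounded. The first inequality of \eqref{series} then yields
\[
\int\dd z\,zD_t=\frac1\eta\int\dd z\,D_t\sinh\eta z+\mO(\eta^2)=\mO(t^{-2/3})
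\qquad\text{for }\eta=t^{-1/3}.
\]
With $\int\dd z\,D_t=\mO(1/t)$ and \eqref{wavemoments}, we obtain
$\Delta(t)=\mO(t^{-13/6})$.

\paragraph{Case (A).}
From now on, $\ell:=\log^2t$. Whenever $\rho_t=-\frac32\log t+\mO(1)$, one has
for large $t$
\begin{equation}\label{window}
\Delta(t)\le C\ell^2\sup_{|x|\le\ell}\big|v(x,t)-W_{\rho_t}(x)\big|
+Ce^{-\kappa\ell/2}.
\end{equation}
To see this, use $|S-W_{\rho_t}''|\le(\max F')\,|v-W_{\rho_t}|$ for $|x|\le\ell$,
and the bounded exponential moments of $S$ and $W_{\rho_t}''$ for $|x|>\ell$.

Theorems 1.2 and 1.3 of \cite{NRR} contain the following statement. In case (A),
for every $\gamma>0$, there is a function
$\rho_t=-\frac32\log t-3\sqrt\pi\,t^{-1/2}+\mO(t^{\gamma-1})$ such that, for
large $t$,
\[
\big|h(2t+\rho_t+z,t)-\omega(z-a)\big|\le C_\gamma(1+|z|)e^{-z}t^{\gamma-1}
\qquad\text{for }|z|\le2\ell.
\]
(In this range, their approximate solution is exactly a travelling wave.) With
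$\gamma=\frac14$, this gives \eqref{rho}, and \eqref{window} gives
$\Delta(t)=\mO(\ell^3t^{-9/4})$. Theorem~\ref{thm1} is proved.\qed

\section{Proof of Proposition~\ref{prop1} in general}\label{sec:gen}

We now prove \eqref{rho} and \eqref{Delta} with $\rho_t:=\mu_t-2t-a$, knowing
only from \eqref{Bramson} that $\rho_t=-\frac32\log t+o(1)$. We write $\tO(g)$
for a quantity which is $\mO(t^\delta g)$ for every $\delta>0$. Powers of $\ell$
are absorbed in this notation, and $e^{-\kappa\ell/2}$ is smaller than any power
of $t$.

\subsection{Shape of the front}

Because $F'\ge0$, equation \eqref{heat} is the gradient flow of a convex energy,
and this forces $v$ to be almost stationary. Weighted energies in a moving frame
go back to \cite{FM}. Below, the first step is a Dirichlet comparison in the
spirit of \cite{HNRR}, and the second is Brezis's smoothing estimate
\cite{Brezis}. For steep initial data, a convergence rate was deduced from the
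rough position of the front in \cite{AHR}, by another method.

\begin{lem}\label{lem:Q}
Uniformly in $x\ge-\ell$, one has
$\partial_tv(x,t)=\tO\big((1+|x|)t^{-5/2}\big)$.
\end{lem}

\begin{proof}
Let $B$ be a Brownian motion with generator $\partial_x^2$, and let $\tau_\ell$
be its hitting time of $-\ell$.

\emph{Step 1: $\|v(t)\|_2=\tO(t^{-3/4})$.} The function $v$ is a subsolution of
the heat equation, and $v\le e^x$. Hence, for $x>-\ell$,
\[
v(x,t)\le\int_{-\ell}^\infty\dd y\,\big[G_t(x-y)-G_t(x+y+2\ell)\big]v_0(y)
+e^{-\ell}\,\P_x(\tau_\ell\le t).
\]
The $L^2(\dd x)$ norm of the bracket is at most
$2(y+\ell)\|G_t'\|_2=C(y+\ell)t^{-3/4}$. The last term and the region $x<-\ell$
contribute $\mO(t^{1/4}e^{-\ell})$ to the norm.

\emph{Step 2: $Q:=\partial_tv$ satisfies $\|Q(t)\|_\infty=\tO(t^{-2})$.} Once $F$
is extended by constants outside $[0,1]$, the map $v\mapsto e^xF(e^{-x}v)$ is
Lipschitz on $L^2$. By standard semilinear theory \cite[\S6.3]{Pazy}, for $t>1$
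the solution $v$ is $C^1$ with values in $L^2$ and continuous with values in
$H^2$. Applying the Feynman-Kac formula to difference quotients in time gives
\begin{equation}\label{FK}
Q(x,t)=\E_x\Big[Q(B_s,t-s)\,e^{-\int_0^s\dd s'\,F'[u(B_{s'},t-s')]}\Big].
\end{equation}
Thus $|Q(t)|\le G_s*|Q(t-s)|$, and $\|Q(t)\|_2$ is non-increasing. The energy
\[
E(t):=\int\dd x\,\Big[\tfrac12(\partial_xv)^2+e^{2x}\int_0^{u}\dd w\,F(w)\Big]\ge0
\]
satisfies $E'=-\|Q\|_2^2$. Moreover $\frac12(\|v\|_2^2)'\le-E$, because
$\int_0^uF\le uF(u)$. Integrating these two relations over $[2t,3t]$ and $[t,2t]$
respectively,
\[
t^2\|Q(3t)\|_2^2\le tE(2t)\le\tfrac12\|v(t)\|_2^2.
\]
Hence $\|Q(4t)\|_\infty\le\|G_t\|_2\|Q(3t)\|_2\le Ct^{-5/4}\|v(t)\|_2=\tO(t^{-2})$.

\emph{Step 3.} Since $F(h)<h$ and $F(1)=1$, we have $F'(1)\ge1$. By
\eqref{Bramson}, for large $t$, it follows that $F'(u)\ge\frac12$ on
$(-\infty,-\ell]\times[t/2,t]$. Take $s=t/2$ in \eqref{FK}. The event
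$\tau_\ell>t/4$ has probability at most $C(x+\ell)/\sqrt t$. On its complement,
$B$ spends a time $At/4$ below $-\ell$ during $[\tau_\ell,\tau_\ell+t/4]$, where
$A$ has the arcsine law. As $\E[e^{-At/8}]\le C/\sqrt t$, we get
$|Q(x,t)|\le C(1+x+\ell)\,t^{-1/2}\|Q(t/2)\|_\infty$.
\end{proof}

\begin{lem}\label{lem:shape}
Uniformly for $\ell\le L\le t^{1/3}$ and $x\in[-\ell,L]$,
\[
v(x,t)=W_{\rho_t}(x)+\tO(L^3t^{-5/2}).
\]
\end{lem}

\begin{proof}
Choose $\sigma$ such that $W_\sigma(L)=v(L,t)$, and let $d=v(\cdot,t)-W_\sigma$.
As $F'\ge0$, we have $d''-Vd=Q$ for some bounded $V\ge0$. Also $d(L)=0$ and
$|d(-\ell)|\le e^{-\ell}$. The maximum principle and Lemma~\ref{lem:Q} give
\[
|d(x)|\le e^{-\ell}+\tfrac12(x+\ell)(L-x)\sup_{[-\ell,L]}|Q|
=\tO\big((1+|x|)L^2t^{-5/2}\big).
\]
At $x=a+\rho_t$, we have $d(x)=e^{a+\rho_t}[\omega(0)-\omega(\rho_t-\sigma)]$.
Since $\omega'<0$, this forces $\sigma-\rho_t=\tO(L^2/t)$. Finally
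$0\le W'\le\alpha$, so
$\partial_\rho W_\rho(x)=e^\rho(W-W')(x-\rho)=\mO(Lt^{-3/2})$ for $|x|\le L$ and
$\rho$ between $\sigma$ and $\rho_t$. Hence
$W_\sigma-W_{\rho_t}=\tO(L^3t^{-5/2})$ on $[-\ell,L]$.
\end{proof}

Taking $L=\ell$ in \eqref{window}, we get $\Delta(t)=\tO(t^{-5/2})$, which proves
\eqref{Delta}. In particular $m(t)\sim\alpha t^{-3/2}$, so \eqref{M} holds.
Splitting at $|y|=\ell$ and using \eqref{bound}, we also see that $j(t)$ and
$\int\dd y\,|y|^3S(y,t)$ are $\tO(t^{-3/2})$.

\subsection{Position of the front}

As in \cite{EvS,NRR}, we look at an intermediate scale: $X$ is a power of $t$
with $1\ll X\le t^{1/3}$. We do not build an approximate solution. We take an odd
part once more, this time in \eqref{Duhamel}:
\begin{equation}\label{oddD}
v(X,t)-v(-X,t)=\int_{s<t}\dd\nu\,\big[G_{t-s}(X-y)-G_{t-s}(X+y)\big].
\end{equation}
By Lemma~\ref{lem:shape}, \eqref{tail}, the bound on $\Delta$ and
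$v(-X,t)\le e^{-X}$, the left-hand side is
$\alpha e^{\rho_t}X+j(t)+\tO(X^3t^{-5/2})$.

On the right-hand side we replace the bracket by $y\,q_{t-s}$, where
\[
q_\tau:=-2G_\tau'(X)=\frac{X\,e^{-X^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}}
\ \text{ for }\tau>0,\qquad q_\tau:=0\ \text{ for }\tau\le0,\qquad
\int\dd\tau\,q_\tau=1.
\]
For $|y|\le X/2$, Taylor's formula bounds the error by
$C|y|^3X(t-s+X^2)^{-5/2}$. Once integrated, this gives $\mO(Xt^{-5/2})$ for
$s\le t/2$ and $\tO(X^{-2}t^{-3/2})$ for $s>t/2$. For $|y|>X/2$ the error is at
most $C|y|(t-s)^{-1/2}$, and its integral is exponentially small in $X$ by
\eqref{bound}. Next,
\[
\int\dd\nu\,y\,q_{t-s}=Mq_t+j(t)+Tj,\qquad\text{where}\quad
Tf:=\int_0^\infty\dd s\,(q_{t-s}-q_t)f(s)-f(t).
\]
By \eqref{M}, $Mq_t=\alpha Xt^{-3/2}+\mO(X^3t^{-5/2})$. Dividing \eqref{oddD} by
$X$, we arrive at
\begin{equation}\label{key}
\alpha e^{\rho_t}=\alpha t^{-3/2}+\frac{Tj}X
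+\tO\big(X^2t^{-5/2}+X^{-3}t^{-3/2}\big).
\end{equation}

\begin{lem}\label{lem:T}
\emph{(i)} If $|\theta|<\frac12$ and $|f(s)|\le Cs^{-3/2-\theta}$ for all $s>0$,
then $Tf=\mO(t^{-3/2-\theta})$.

\emph{(ii)} For $j_*(s):=(\frac32\alpha\log s+\beta)s^{-3/2}$, one has
$Tj_*=-3\sqrt\pi\alpha Xt^{-2}+\tO(X^{3/2}t^{-9/4})$.
\end{lem}

\begin{proof}
(i) For $s\le t/2$, use $|q_{t-s}-q_t|\le Cs/t^2$. For $s>t/2$, use
$\int\dd\tau\,q_\tau=1$ and $q_t\le C/t$.

(ii) Since $\int\dd\tau\,q_\tau=1$, we can write
\[
Tf=\int_0^t\dd s\,(q_{t-s}-q_t)\big(f(s)-f(t)\big)-q_t\int_t^\infty\dd s\,f(s)
-f(t)\Big[tq_t+\int_t^\infty\dd\tau\,q_\tau\Big].
\]
Let $T^0f$ be this expression with $q_\tau$ replaced by
$X\tau^{-3/2}/(2\sqrt\pi)$. The difference $k_\tau$ of the two kernels satisfies
$|k_\tau|+\tau|k_\tau'|\le CX^{3/2}\tau^{-7/4}$. Thus, for $0<s<t$,
\[
|k_{t-s}-k_t|\le CX^{3/2}\frac st(t-s)^{-7/4},\qquad
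|j_*(s)-j_*(t)|\le C\,\frac{t-s}t\,\frac{|\log s|+\log t}{s^{3/2}},
\]
and $Tj_*-T^0j_*=\tO(X^{3/2}t^{-9/4})$. Now the identity
\[
\int_0^1\dd s\,(s^{b-1}-1)\big((1-s)^{b'-1}-1\big)
=\frac{\Gamma(b)\Gamma(b')}{\Gamma(b+b')}-\frac1b-\frac1{b'}+1
\]
extends analytically from $b,b'>0$ to $b,b'>-1$. With $b'=-\frac12$, it gives
\[
T^0\big[s^{b-1}\big]=-\frac{\Gamma(b)}{\Gamma(b-\frac12)}\,X\,t^{b-3/2}
\qquad\text{for }-1<b<0.
\]
At $b=-\frac12$ this vanishes. Its derivative in $b$ there is
$T^0[s^{-3/2}\log s]=-2\sqrt\pi Xt^{-2}$, because $\Gamma(-\frac12)=-2\sqrt\pi$
and $(1/\Gamma)'(-1)=-1$.
\end{proof}

We use \eqref{key} twice. First take $X=t^{1/3}$. By (i), $Tj=\tO(t^{-3/2})$, so
that
\[
e^{\rho_t}=t^{-3/2}\big(1+\tO(t^{-1/3})\big).
\]
With the bound on $\Delta$, this gives $j(t)-j_*(t)=\tO(t^{-11/6})$, and then
$T(j-j_*)=\tO(t^{-11/6})$ by~(i). Now take $X=t^{2/9}$. By (ii), \eqref{key}
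becomes
\[
e^{\rho_t}=t^{-3/2}\Big(1-\frac{3\sqrt\pi}{\sqrt t}+\tO(t^{-5/9})\Big).
\]
As $\frac59>\frac12$, this proves \eqref{rho}. Proposition~\ref{prop1} and
Theorem~\ref{thm2} follow.\qed

\section{Conclusion}

Up to $\mO(\epsilon^3)$, the prefactor $\Phi(2+\epsilon)$ is determined by the
first moment of the sink in \eqref{heat}. This is why every term of \eqref{main},
including $\epsilon^3\log\epsilon$, can be read from the Bramson and
Ebert--van Saarloos terms of the position of the front.

Section~\ref{sec:gen} establishes the Ebert--van Saarloos term for all
non-linearities satisfying Bramson's conditions and all initial conditions
considered here. (It is remarked in \cite{NRR} that their method also adapts to
other non-linearities.) Our error term is weaker than theirs, and we do not
obtain the $(\log t)/t$ term of \eqref{position}. It would be interesting to know
whether a refinement of \eqref{key} reaches that term.

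\begin{thebibliography}{HNRR13}\small

\bibitem[AHR23]{AHR} J.~An, C.~Henderson, L.~Ryzhik, Front location determines
convergence rate to traveling waves, arXiv:2307.09523.

\bibitem[BBCM22]{BBCM} J.~Berestycki, \'E.~Brunet, A.~Cortines, B.~Mallein, A
simple backward construction of branching Brownian motion with large displacement
and applications, \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 58 (2022).

\bibitem[BBD17]{BBD1} J.~Berestycki, \'E.~Brunet, B.~Derrida, Exact solution and
precise asymptotics of a Fisher-KPP type front, \emph{J. Phys. A} 51, 035204;
arXiv:1705.08416.

\bibitem[BBD18]{BBD2} J.~Berestycki, \'E.~Brunet, B.~Derrida, A new approach to
computing the asymptotics of the position of Fisher-KPP fronts, \emph{EPL} 122
(2018), 10001.

\bibitem[BD15]{BD} \'E.~Brunet, B.~Derrida, An exactly solvable travelling wave
equation in the Fisher-KPP class, \emph{J. Stat. Phys.} 161 (2015), 801--820.

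\bibitem[BPT25]{BPT} J.~Berestycki, S.~Penington, O.~Tough, Convergence and front
position for an FKPP-type free boundary problem, arXiv:2511.23457.

\bibitem[Bra83]{Bramson} M.~Bramson, Convergence of solutions of the Kolmogorov
equation to travelling waves, \emph{Mem. Amer. Math. Soc.} 44 (1983), no.~285.

\bibitem[Bre73]{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[Bru23]{Brunet} \'E.~Brunet, Ahead of the Fisher-KPP front,
\emph{Nonlinearity} 36 (2023), 5541--5567; arXiv:2302.09968.

\bibitem[CR88]{CR} B.~Chauvin, A.~Rouault, KPP equation and supercritical
branching Brownian motion in the subcritical speed area. Application to spatial
trees, \emph{Probab. Theory Related Fields} 80 (1988), 299--314.

\bibitem[DMS16]{DMS} B.~Derrida, B.~Meerson, P.~V.~Sasorov, Large-displacement
statistics of the rightmost particle of the one-dimensional branching Brownian
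motion, \emph{Phys. Rev. E} 93 (2016), 042139.

\bibitem[EvS00]{EvS} U.~Ebert, W.~van Saarloos, Front propagation into unstable
states: universal algebraic convergence towards uniformly translating pulled
fronts, \emph{Physica D} 146 (2000), 1--99.

\bibitem[Fis37]{Fisher} R.~A.~Fisher, The wave of advance of advantageous genes,
\emph{Ann. Eugenics} 7 (1937), 355--369.

\bibitem[FM77]{FM} P.~C.~Fife, J.~B.~McLeod, The approach of solutions of
nonlinear diffusion equations to travelling front solutions, \emph{Arch. Rational
Mech. Anal.} 65 (1977), 335--361.

\bibitem[Gra19]{Graham} C.~Graham, Precise asymptotics for Fisher-KPP fronts,
\emph{Nonlinearity} 32 (2019), 1967--1998.

\bibitem[HNRR13]{HNRR} F.~Hamel, J.~Nolen, J.-M.~Roquejoffre, L.~Ryzhik, A short
proof of the logarithmic Bramson correction in Fisher-KPP equations, \emph{Netw.
Heterog. Media} 8 (2013), 275--289.

\bibitem[KPP37]{KPP} A.~Kolmogorov, I.~Petrovsky, N.~Piskunov, \'Etude de
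l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son
application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou} A~1
(1937), 1--25.

\bibitem[NRR19]{NRR} J.~Nolen, J.-M.~Roquejoffre, L.~Ryzhik, Refined long-time
asymptotics for Fisher-KPP fronts, \emph{Commun. Contemp. Math.} 21 (2019),
1850072. Theorem numbers refer to arXiv:1607.08802.

\bibitem[Paz83]{Pazy} A.~Pazy, \emph{Semigroups of Linear Operators and
Applications to Partial Differential Equations}, Springer, 1983.

\end{thebibliography}
\end{document}
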